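\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[top=2.6cm,bottom=2.6cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\newcommand{\At}{\mathbb A}
\newcommand{\h}{\hbar}
\newcommand{\vt}{\vartheta}
\newcommand{\qq}{\mathsf q}
\newcommand{\ee}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Xt}{\widetilde X}
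\newcommand{\TN}{T_{\mathrm{NS5}}}
\newcommand{\TD}{T_{\mathrm{D5}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Stable envelopes on bow varieties]{A direct proof of the shuffle formula for\\ stable envelopes on bow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botta and Rim\'anyi expressed the cohomological, K-theoretic and elliptic stable envelopes of type~A Cherkis bow varieties as shuffle products. We give a short direct proof of their theorem. The two Euler classes by which the shuffle product is divided belong to normal bundles of smooth subvarieties containing its support. The Thom isomorphism therefore replaces nonabelian stable envelopes, abelianization, and the fusion of D5 branes.
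\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable envelope $\Stab(f)$ of a torus fixed point $f$ on a symplectic variety is a canonical extension of the class of its attracting cell. It comes in cohomological, K-theoretic and elliptic versions \cite{MO,AO21,Oko}, each defined by axioms. On cotangent bundles of partial flag varieties the axioms are solved by weight functions \cite{RTV1,RTV2,RTV3}. On an arbitrary type~A bow variety $X$, Botta and Rim\'anyi \cite{BR25} proved that $\Stab(f)$ is represented by
\begin{equation}\label{eq:intro}
W(f)=\varepsilon_c\cdot\frac{1}{e(R^-)}\cdot\frac{1}{e(\h\fg)}\cdot\Wt(f).
\end{equation}
Here $\Wt(f)$ is a shuffle product with one factor for each tie of $f$, the denominators are Euler classes, and $\varepsilon_c$ depends only on $\h$.

Their proof has two stages. The case of flag varieties is deduced from the compatibility of nonabelian stable envelopes with Hall multiplication \cite{Bot,BD}, which in elliptic cohomology rests on abelianization. The general case follows by iterating the fusion theorem of \cite[\S6]{BR23}, which compares the stable envelopes of two bow varieties related by splitting a D5 brane.

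In this paper we prove the same result, Theorem~\ref{thm:main}, in all three theories and without these tools. We use one principle: \emph{a class supported inside a smooth subvariety restricts to it as a multiple of the Euler class of its normal bundle, and the quotient can be chosen with the same support.}

The bow variety lies in a chain
\[
X\subset T^*\!\Fl\subset Y,
\]
where $Y$ is the quotient of the stable quiver representations, with no equation imposed. The shuffle product $\Wt(f)$ is a class on $Y$. By construction it is supported on the locus $\Lambda\subset T^*\!\Fl$ where the moment map $B$ of $T^*\!\Fl$ is a lower triangular matrix. The normal bundle of $T^*\!\Fl$ is $\h\fg$, so the first division in \eqref{eq:intro} can be carried out. Next, $X$ is cut out of $T^*\!\Fl$ by prescribing some entries of $B$. The repelling ones among them vanish on $\Lambda$, and near $X$ they define a smooth subvariety with normal bundle $R^-$. So the second division can be carried out too. Thus $W(f)$ is a class on $X$ supported on the attracting set, and the usual uniqueness argument identifies it with $\Stab(f)$.

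Several ingredients have earlier sources. Weight functions are obtained by pushing forward from spaces of flags in \cite{FRW,KRW}. The link between the moment map equations and division by $e(\h\fg)$ goes back to \cite{AO17}, and is used in \cite{Bot,BD}. For symmetric quiver varieties, Hall products are related to cohomological and K-theoretic stable envelopes in \cite{COZZ}, again through nonabelian stable envelopes. The equations of $X$ in $T^*\!\Fl$ come from \cite{Tak,Ji}, and the uniqueness argument from \cite{MO,AO21,Oko}. Our contribution is to obtain both denominators from the support of $\Wt(f)$, so that no stable envelope of an auxiliary variety is needed.

We quote the construction of bow varieties and their fixed points, the formal properties of the three cohomology theories, and the existence and uniqueness of stable envelopes. These are recalled in \S\S\ref{sec:bow}--\ref{sec:stab}. The formula is stated in \S\ref{sec:formula} and proved in \S\ref{sec:proof}.

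\section{Bow varieties}\label{sec:bow}

\subsection{Definition}
Fix NS5 charges $r=(r_1,\dots,r_m)$ and D5 charges $c=(c_1,\dots,c_n)$ with the same sum $d$. As in \cite{BR25}, we assume that all $c_j\ge1$ and that some 01-matrix has row sums $r$ and column sums $c$. Let $\Tt=\At\times\C^\times_\h$ be the torus with coordinates $a_1,\dots,a_n,\h$.

Take vector spaces $V_0,\dots,V_m$ and $\xi_0,\dots,\xi_n$ with $V_0=\xi_0$ and $V_m=\xi_n=0$, whose dimensions drop by $r_\ell$ from $V_{\ell-1}$ to $V_\ell$ and by $c_j$ from $\xi_{j-1}$ to $\xi_j$. Our $V_\ell$ is the $\xi_{-\ell}$ of \cite{BR25}. Consider
\begin{gather*}
C_\ell\in\h\Hom(V_{\ell-1},V_\ell),\qquad D_\ell\in\Hom(V_\ell,V_{\ell-1}),\\
B_j\in\h\End(\xi_j),\qquad A_j\in\Hom(\xi_j,\xi_{j-1}),\qquad v_j\in a_j^{-1}\xi_{j-1},\qquad b_j\in\h a_j\xi_j^\vee,
\end{gather*}
subject to the equations
\begin{align}
&\mu_\ell:=C_\ell D_\ell-D_{\ell+1}C_{\ell+1}=0\quad(1\le\ell<m),\label{eq:mu}\\
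&B_{j-1}A_j-A_jB_j+v_jb_j=0\quad(1\le j\le n),\qquad B_0=-D_1C_1,\label{eq:triangle}
\end{align}
and to two open conditions:
\begin{itemize}
\item[(S1)] no nonzero $B_j$-invariant subspace is killed by both $A_j$ and $b_j$;
\item[(S2)] no proper $B_{j-1}$-invariant subspace contains both $v_j$ and $\im A_j$.
\end{itemize}
The bow variety $X$ is the GIT quotient of this scheme by the general linear groups of all the spaces, for the character $\prod_\ell\det_{V_\ell}$; see \cite[\S2]{NT} and \cite[\S3]{RS}. It is smooth, and the spaces descend to tautological bundles. Put $\fg=\bigoplus_{\ell\ge1}\End(V_\ell)$. The tangent bundle is $TX=\TN+\TD$, where
\begin{align*}
\TN&=\sum_{\ell\ge1}\bigl(\h\Hom(V_{\ell-1},V_\ell)+\Hom(V_\ell,V_{\ell-1})\bigr)-(1+\h)\fg,\\
\TD&=\sum_{j\ge1}\Bigl(a_j^{-1}\xi_{j-1}+\h a_j\xi_j^\vee+(1-\h)\bigl(\Hom(\xi_j,\xi_{j-1})-\End(\xi_{j-1})\bigr)\Bigr)-\h\End(\xi_0).
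\end{align*}

\subsection{Embedding in the cotangent bundle of a flag variety}
Let $Y$ be the quotient by $G=\prod_{\ell\ge1}\GL(V_\ell)$ of the space of all $(C,D)$ with every $C_\ell$ surjective. The action is free, so $\mu=(\mu_\ell)$ is a transverse section of the bundle $\h\fg$ on $Y$. Its zero locus is $\Xt=T^*\!\Fl$, where $\Fl$ parametrizes flags of quotients of $V_0$, and $T\Xt=\TN$ \cite[\S7]{Nak}. The Springer map
\[
B=-D_1C_1:\Xt\to\h\End(V_0)
\]
is proper.

Give $V_0$ a basis $\ee_{j,i}$ ($1\le j\le n$, $0\le i<c_j$) of weights $a_j\h^{-i}$. The vectors with a given $j$ form the $j$-th \emph{block}. Let $J$ send $\ee_{j,i}$ to $\ee_{j,i+1}$, and the last vector of each block to zero. Let $S\subset\h\End(V_0)$ consist of the matrices whose component from block $j$ to block $j'$ vanishes outside its last column if $j'\ge j$, and outside its first row if $j'<j$. The matrix $J$ is $\Tt$-fixed, so we have a $\Tt$-equivariant map
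\[
\nu=B-J:\Xt\to R:=\h\End(V_0)/S.
\]

\begin{proposition}[{cf.\ \cite[Prop.~2.9]{Tak}, \cite{Ji}}]\label{prop:slice}
We have $X=\nu^{-1}(0)$, compatibly with $\Tt$ and the bundles $V_\ell$. The map $\nu$ is a submersion along $X$, and $R=-\TD$.
\end{proposition}

\begin{proof}
Fix $j$ and put $\xi^{(i)}=\im A_j+\langle v_j,\dots,B_{j-1}^{i-1}v_j\rangle$. By \eqref{eq:triangle}, $B_{j-1}\xi^{(i)}\subset\xi^{(i+1)}$. By (S2), these spaces therefore grow strictly until they fill $\xi_{j-1}$. As $A_j$ is not onto, $v_j\notin\im A_j$. Then \eqref{eq:triangle} shows that $\ker A_j$ is $B_j$-invariant and killed by $b_j$, so it is zero by (S1). Hence
\[
\xi_{j-1}=\langle v_j,\dots,B_{j-1}^{c_j-1}v_j\rangle\oplus\im A_j .
\]
Conversely, this decomposition implies (S1) and (S2).

So all the $\xi_j$ acquire bases, and the basis of $\xi_0$ is $\ee_{j,i}=A_1\cdots A_{j-1}B_{j-1}^iv_j$. Fixing these bases uses up the groups $\GL(\xi_j)$. Equation \eqref{eq:triangle} now expresses $B_{j-1}$ through $B_j$, $b_j$ and the arbitrary vector $B_{j-1}^{c_j}v_j$. These free parameters are, up to sign, the coordinates of $B_0$ in $J+S$. The remaining group and stability condition are those defining $\Xt$. Thus $X=\nu^{-1}(0)$ as schemes.

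Finally, $\dim S=\sum_j(\dim\xi_{j-1}+\dim\xi_j)$, so $\TD$ has rank $-\dim R$. The smooth scheme $\nu^{-1}(0)$ therefore has codimension $\dim R$. Hence $\nu$ is a submersion along it, and $R=T\Xt-TX=-\TD$.
\end{proof}

\subsection{Chambers and fixed points}
Fix $\sigma\in S_n$, and take the chamber in which $a_{\sigma(i)}/a_{\sigma(j)}$ is repelling for $i<j$. Every chamber arises in this way. A superscript minus denotes the repelling part of a character, and $N_g^-=(T_gX)^-$.

Rename the basis of $V_0$ as $\ee_1,\dots,\ee_d$, listing the blocks in the order $\sigma(1),\dots,\sigma(n)$ and each block by increasing $i$. Let $y_p$ be the weight of $\ee_p$. These weights are distinct.

The set $X^\At=X^\Tt$ is finite and is indexed by tie diagrams \cite[\S4]{RS}. Number the ties of a fixed point $f$ block by block, from the longest to the shortest in each block. Let $k_p$ be the number of the NS5 brane at which the $p$-th tie ends. Then $f$ is encoded by the word $k_1\cdots k_d$, which contains the letter $k$ exactly $r_k$ times and \emph{decreases strictly within each block}. By \cite[\S4]{RS},
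\begin{equation}\label{eq:weights}
V_\ell|_f=\sum_{p\in I_\ell(f)}\h^{-\ell}y_p,\qquad I_\ell(f)=\{p:k_p>\ell\}.
\end{equation}
Thus $f$ lies over the coordinate flag $\bar f\in\Fl$ in which $V_\ell$ is spanned by the images of the $\ee_p$ with $p\in I_\ell(f)$.

\section{Classes and their supports}

\subsection{Notation}
For a weight $w$, let $e(w)$ be $w$ read additively in cohomology, $w^{1/2}-w^{-1/2}$ in K-theory, and
\[
\vt(w)=(w^{1/2}-w^{-1/2})\prod_{i>0}(1-\qq^iw)(1-\qq^i/w)
\]
in elliptic cohomology. Extend $e$ multiplicatively to virtual bundles. K-theory classes may be twisted by square roots of line bundles, as this Euler class requires.

Elliptic classes on a $T$-variety $M$ are sections of line bundles on $\Ell_T(M)$. They also depend on K\"ahler variables $z_1,\dots,z_m$. We have $\vt(\qq w)=-\qq^{-1/2}w^{-1}\vt(w)$. A product $\prod\vt(w_i)^{n_i}$ is a meromorphic section of a line bundle which is determined by the quadratic form $\sum n_i(\log w_i)^2$. We write $\Theta(V)$ for the line bundle of $\vt(V)$.

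Nonzero functions of $\h$ and $z$ are treated as invertible. In cohomology and K-theory this means extending scalars. In elliptic cohomology it means that we work with \emph{germs} of sections over an arbitrary point of the base whose coordinates $\h,z$ are generic. Since $\Ell_T(M)$ is finite over the base, line bundles are trivial on such germs. We will never need to glue germs.

\subsection{Supports}
A class is \emph{supported} on a closed invariant subset if it restricts to zero on the complement. We use the following standard facts; see \cite{CG} and, for elliptic cohomology, \cite{GKV,Gan} and \cite[Appendix~A]{Oko}.
\begin{itemize}
\item The Euler class of a vector bundle is supported on the zero locus of any equivariant section. Proper pushforward sends a class supported on $\Lambda$ to a class supported on the image of $\Lambda$.
\item For a bundle of complete flags $\pi$ we have $\pi_*\phi=\Sym(\phi/e(T_\pi))$, where $\Sym$ is the sum over permutations of the Chern roots. In K-theory and elliptic cohomology, the square root or line bundle attached to $\phi/e(T_\pi)$ must be pulled back from the base of $\pi$.
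\item Pairs have exact sequences and Thom isomorphisms.
\end{itemize}

\begin{lemma}\label{lem:division}
Let $i:M'\to M$ be a closed embedding of smooth $T$-varieties with normal bundle $N$. Let $\gamma$ be a class on $M$ supported on a closed invariant subset $\Lambda\subset M'$. Then $\gamma=i_*\gamma'$ for a class $\gamma'$ on $M'$ supported on $\Lambda$. In particular, $\gamma|_{M'}=e(N)\gamma'$.
\end{lemma}

\begin{proof}
By the exact sequence, $\gamma$ lifts to the pair $(M,M\setminus\Lambda)$. The Thom isomorphism $i_*$ (d\'evissage, in K-theory) identifies classes of this pair with classes of $(M',M'\setminus\Lambda)$. The last claim is the self-intersection formula.
\end{proof}

In the elliptic case, if $\gamma$ is a section of $\mathcal M$, then $\gamma'$ is a section of $i^*\mathcal M\otimes\Theta(-N)$.

\section{Stable envelopes}\label{sec:stab}

Let $\Att\subset X$ be the union of the attracting cells $\Att(g)$ of all fixed points. Each cell is an affine space that retracts equivariantly to $g$, where its normal space is $N_g^-$. The fixed points can be listed as $g_1,g_2,\dots$ so that every $\Att_i=\Att(g_1)\cup\dots\cup\Att(g_i)$ is closed; see \cite[\S3.2]{MO} and \cite[\S5]{SW}.

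Put
\[
\alpha=\h\sum_{\ell\ge1}\Hom(V_{\ell-1},V_\ell)-\h\fg,\qquad \zeta_\ell=\h^{-r_{\ell+1}}\frac{z_{\ell+1}}{z_\ell}.
\]
At $\h=1$ we have $\TN=\alpha+\alpha^\vee$. Let $\cL$ be the line bundle of
\begin{equation}\label{eq:L}
\vt(\alpha)\prod_{\ell\ge1}\ \prod_{t}\frac{\vt(t\zeta_\ell)}{\vt(t)\vt(\zeta_\ell)},
\end{equation}
where $t$ runs over the Chern roots of $V_\ell$. The polarization of \cite{BR25} differs from $\alpha$ by a character, which does not affect (E) below. For fixed points $f$ and $g$, let $\chi_\ell$ be the restriction to $\At$ of $\det V_\ell|_g/\det V_\ell|_f$. By \eqref{eq:weights}, the $\chi_\ell$ are all trivial only when $g=f$.

Stable envelopes on $X$ exist and are unique \cite{MO,Oko,SW,BR23}. In the normalization of \cite{BR25}, the class $\Stab(f)$ is supported on $\Att$, satisfies $\Stab(f)|_f=e(N_f^-)$, and has one of the following properties, according to the theory.
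\begin{itemize}
\item[(H)] For $g\ne f$, the degree in $a$ of $\Stab(f)|_g$ is smaller than that of $e(N_g^-)$.
\item[(K)] The class $\Stab(f)$ is twisted by $\det(\alpha)^{1/2}$ and a half-integral character, and depends on a generic slope $s=(s_1,\dots,s_{m-1})\in\mathbb R^{m-1}$. The Newton polytope in $a$ of $\Stab(f)|_g$ lies in that of $\chi^se(N_g^-)$, where $\chi^s=\prod_\ell\chi_\ell^{s_\ell}$. No other axiom involves $s$.
\item[(E)] The class $\Stab(f)$ is a section of $\cL\otimes\cL|_f^{-1}\otimes\Theta(N_f^-)$, with poles only in $\h$ and $z$.
\end{itemize}

\begin{lemma}\label{lem:leading}
Let $\gamma$ be supported on $\Att$, and suppose that $\gamma|_{g_j}=0$ for all $j>i$. Then $\gamma|_{g_i}$ is divisible by $e(N^-_{g_i})$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is supported on $\Att_j$. By Lemma~\ref{lem:division}, on $X\setminus\Att_{j-1}$ it is the pushforward of a class $\kappa$ on $\Att(g_j)$, and $\gamma|_{g_j}=e(N^-_{g_j})\kappa|_{g_j}$. If this vanishes, then $\kappa=0$, so $\gamma$ is supported on $\Att_{j-1}$. Descend in this way to $j=i$.
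\end{proof}

\section{The shuffle formula}\label{sec:formula}

\subsection{The \texorpdfstring{$\Wt$}{W-tilde} function}
Fix $f=k_1\cdots k_d$ and write $I_\ell=I_\ell(f)$. Denote the Chern roots of $V_\ell$ by $t_{\ell p}$, with $p\in I_\ell$. Sums and products below run over $\ell\ge1$ and over those $p,q$ for which the variables exist. Put $x_{\ell p}=\h t_{\ell p}/t_{\ell-1,p}$. In cohomology, K-theory and elliptic cohomology respectively, put
\[
\psi_{\ell p}=1,\qquad
\psi_{\ell p}=x_{\ell p}^{\lfloor s_\ell+\dots+s_{k_p-1}\rfloor+1/2},\qquad
\psi_{\ell p}=\frac{\vt(x_{\ell p}u_{\ell p})}{\vt(u_{\ell p})}.
\]
Here
\[
u_{\ell p}=\h^{\,r_\ell(p)-r_{k_p}(p)-1}\,\frac{z_{k_p}}{z_\ell},\qquad r_k(p)=\#\{q<p:k_q=k\}.
\]
The product $\prod_{\ell<k_p}e(\h)\psi_{\ell p}$ is the one-tie function of the $p$-th tie, after the shifts $z_k\mapsto\h^{-r_k(p)}z_k$ caused by the earlier ties. In \cite{BR25}, $\Wt(f)$ is the ordered shuffle product of the one-tie functions, with kernel
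\[
\prod_{\ell}\frac{e(\h\Hom(V'_\ell,V''_\ell))\;e(\h\Hom(V''_{\ell-1},V'_\ell))\;e(\Hom(V''_\ell,V'_{\ell-1}))}{e(\Hom(V''_\ell,V'_\ell))}.
\]
Each pair of ties $p<q$ contributes one copy of this kernel. Therefore
\begin{equation}\label{eq:Wt}
\Wt(f)=\Sym\frac{\Psi\,e(\cN)\,e(\h\fb)}{e(\fn)},\qquad \Psi=\prod_{\ell,p}\psi_{\ell p},
\end{equation}
where $\Sym$ permutes the Chern roots of each $V_\ell$ with $\ell\ge1$, and
\[
\cN=\sum_{\ell,\;p<q}\Bigl(\frac{\h t_{\ell p}}{t_{\ell-1,q}}+\frac{t_{\ell-1,p}}{t_{\ell q}}\Bigr),\qquad
\fn=\sum_{\ell,\;p<q}\frac{t_{\ell p}}{t_{\ell q}},\qquad
\fb=\sum_{\ell,\;p\ge q}\frac{t_{\ell p}}{t_{\ell q}}.
\]

\subsection{The \texorpdfstring{$W$}{W} function}
Let $\varepsilon_c=\prod e(\h^{q-p})^{-1}$, the product being over the pairs $p<q$ in the same block. The function $W(f)$ is $\varepsilon_c\,e(\TD^-)\,e(\h\fg)^{-1}\Wt(f)$, evaluated at $t_{0p}=y_p$. Since $\fg=\fb+\fn$ and $\TD=-R$, this reads
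\begin{equation}\label{eq:W}
W(f)=\frac{\varepsilon_c}{e(R^-)}\,\Sym U\Big|_{t_{0p}=y_p},\qquad U=\frac{\Psi\,e(\cN)}{e(\fn)\,e(\h\fn)}.
\end{equation}
Following \cite{BR25}, the restriction $W(f)|_g$ is computed by substituting the weights of $V_\ell|_g$ term by term. A term with more vanishing factors in its numerator than in its denominator counts as zero. Lemma~\ref{lem:terms} will show that this rule covers every term whose denominator vanishes.

\begin{theorem}[Botta--Rim\'anyi]\label{thm:main}
For every chamber and every fixed point $f\in X^\At$, the function $W(f)$ represents $\Stab(f)$ in cohomology, K-theory and elliptic cohomology. That is,
\[
W(f)|_g=\Stab(f)|_g\qquad\text{for all }g\in X^\At.
\]
\end{theorem}

\begin{remark}
We have corrected two misprints of \cite{BR25}. There the K-theoretic one-tie function is printed without the integer part, and $\zeta_\ell$ is printed with an extra factor $\h^{m-\ell}$, which amounts to rescaling the $z_k$. Both corrections are dictated by the formulas for $T^*\mathbb P^{n-1}$ in that paper.
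\end{remark}

\begin{example}
Let $r=(1,1,1)$, $c=(2,1)$ and $\sigma=\mathrm{id}$. The fixed points are $213$, $312$ and $321$, and $R^-=a_1/a_2$. In cohomology, $W(213)$ is
\[
\frac{1}{\h(a_1-a_2)}\Sym\frac{(t_{11}-a_1+2\h)(t_{11}-a_2+\h)(a_1-t_{13})(a_1-\h-t_{13})(t_{11}-t_{23})}{(t_{11}-t_{13})(t_{11}-t_{13}+\h)}.
\]
Its three restrictions are $a_1-a_2+\h$, $\h$ and $\h$. The pole at $a_1=a_2$ cancels each time, as Proposition~\ref{prop:bow} will explain.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Two properties of the formula}

\begin{lemma}\label{lem:terms}
\emph{(a)} If the denominator of a term of $\Sym U$ vanishes at $g$, then that term has more vanishing factors in its numerator than in its denominator.

\emph{(b)} We have $W(f)|_f=e(N_f^-)$.
\end{lemma}

\begin{proof}
A term at $g$ is given by bijections $\lambda_\ell:I_\ell(g)\to I_\ell$, with $\lambda_0=\mathrm{id}$, through the substitution $t_{\ell,\lambda_\ell(p)}=\h^{-\ell}y_p$. Form a graph with vertices $(\ell,p)$ for $p\in I_\ell(g)$, and label $(\ell,p)$ by $\lambda_\ell(p)$. Draw arrows $(\ell-1,p)\to(\ell,p)$. When $p$ and $p+1$ lie in the same block, draw also $(\ell,p)\to(\ell-1,p+1)$.

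The vanishing factors of $e(\cN)$ correspond to the arrows along which the label drops. No factor of $e(\fn)$ vanishes. The vanishing factors of $e(\h\fn)$ correspond to the pairs of vertices $(\ell,p),(\ell,p+1)$ in one block with $\lambda_\ell(p)>\lambda_\ell(p+1)$.

(a) Such a pair is joined by the two paths
\[
(\ell,p)\to(\ell-1,p+1)\to(\ell,p+1),\qquad (\ell,p)\to(\ell+1,p)\to(\ell,p+1).
\]
The second path exists because the word of $g$ decreases strictly within blocks. The label drops along some arrow of each path. The first paths of different pairs share no arrow. For a pair with maximal $\ell$, the second path supplies one further arrow.

(b) By (a), only the terms with no dropping arrow contribute. They satisfy $\lambda_\ell(p)\ge\lambda_{\ell-1}(p)\ge\dots\ge p$. For $g=f$ this forces $\lambda_\ell=\mathrm{id}$. In this term all $x_{\ell p}=1$, so $\Psi=1$ and $U=e(\cN-\fn-\h\fn)$.

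Now $\cN-\fn-\h\fn$ is the part of $\TN$ consisting of the monomials with indices $p<q$. The pairs from different blocks give $(\TN|_f)^-$. For a pair in one block we have $k_p>k_q$. Its contribution to $\cN$ is $k_q\,y_p/y_q+(k_q-1)\h y_p/y_q$, and its contribution to $\fn$ is $(k_q-1)y_p/y_q$. What remains is $y_p/y_q=\h^{q-p}$, and these factors cancel $\varepsilon_c$. Hence $W(f)|_f=e((\TN|_f)^-+\TD^-)=e(N_f^-)$.
\end{proof}

Comparing factors gives
\begin{equation}\label{eq:ratio}
\frac{U}{e(\alpha)}=\prod_{\ell,p}\frac{e(\h)\psi_{\ell p}}{e(x_{\ell p})}
\prod_{\ell,\;p<q}\frac{e(t_{\ell-1,p}/t_{\ell q})}{e(\h t_{\ell q}/t_{\ell-1,p})}
\prod_{\ell,\;p<q}\frac{e(\h t_{\ell q}/t_{\ell p})}{e(t_{\ell p}/t_{\ell q})}.
\end{equation}

\begin{lemma}\label{lem:bundle}
In K-theory, $U/\det(\alpha)^{1/2}$ involves only integer powers of the $t_{\ell p}$. In elliptic cohomology, $U$ is a meromorphic section of $\cL$ tensored with a line bundle pulled back from a point.
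\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:ratio}. For the second, note that $w\mapsto\qq w$ multiplies $\vt(wu)/\vt(w)$ by $u^{-1}$. So, for $\ell\ge1$, the substitution $t_{\ell p}\mapsto\qq t_{\ell p}$ multiplies \eqref{eq:ratio} by
\[
\frac{u_{\ell+1,p}}{u_{\ell p}}\;\h^{\,\#\{q<p\,:\,k_q=\ell\}+\#\{q>p\,:\,k_q=\ell+1\}},
\]
where $u_{\ell+1,p}$ means $1$ if $k_p=\ell+1$. In both cases, $k_p=\ell+1$ and $k_p>\ell+1$, this equals $\h^{r_{\ell+1}}z_\ell/z_{\ell+1}=\zeta_\ell^{-1}$. That is also the multiplier of the double product in \eqref{eq:L}. Hence the quadratic forms of $U$ and of \eqref{eq:L} differ by a form that involves no $t_{\ell p}$ with $\ell\ge1$.
\end{proof}

\subsection{The partial flag variety}
Let $\widetilde\Tt$ be the torus with independent coordinates $t_{01},\dots,t_{0d},\h$, acting diagonally on $V_0$. It acts on $Y$ and $\Xt$, and it contains $\Tt$ as the subtorus $t_{0p}=y_p$. Put
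\[
\Lambda=\{x\in\Xt:\ B(x)\text{ is lower triangular in the basis }\ee_1,\dots,\ee_d\}.
\]

\begin{proposition}\label{prop:flag}
There is a $\widetilde\Tt$-equivariant class $\omega$ on $\Xt$, supported on $\Lambda$, whose restriction to each coordinate flag is that of $\Sym U$.
\end{proposition}

\begin{proof}
Let $\pi:\widehat Y\to Y$ be the bundle of complete flags in $V_1,\dots,V_{m-1}$. Write these flags as $V_\ell=F^1\supset\dots\supset F^{d+1}=0$, where $F^p/F^{p+1}$ is a line with Chern root $t_{\ell p}$ if $p\in I_\ell$, and is zero otherwise. In $V_0$ take $F^p=\langle\ee_p,\dots,\ee_d\rangle$. Then $T_\pi=\fn$, and $\fb$ is the bundle of endomorphisms preserving the flags.

Let $i:Z\to\widehat Y$ be the locus where all $C_\ell$ and $D_\ell$ preserve the filtrations. In adapted bases it is defined by the vanishing of the matrix entries with indices $p<q$. So it is the transverse zero locus of a section of $\cN$, and $i_*1=e(\cN)$. By Lemma~\ref{lem:bundle} the formula for $\pi_*$ applies, and \eqref{eq:Wt} becomes
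\[
\Wt(f)=\pi_*i_*\bigl(\Psi\,e(\h\fb)\bigr).
\]
On $Z$ the moment map $\mu$ is a section of $\h\fb$, and $D_1C_1$ is lower triangular. Therefore $\Wt(f)$ is supported on $\pi(Z\cap\{\mu=0\})\subset\Lambda$.

Lemma~\ref{lem:division} for $\Xt\subset Y$ now gives $\Wt(f)|_{\Xt}=e(\h\fg)\,\omega$, with $\omega$ supported on $\Lambda$. At a coordinate flag the weights of $\h\fg$ have the form $\h t_{0p}/t_{0q}$. So $e(\h\fg)$ is nonzero there, and we may divide by it.
\end{proof}

\subsection{The bow variety}

\begin{proposition}\label{prop:bow}
There is a $\Tt$-equivariant class $\gamma$ on $X$, supported on $\Att$, such that $\gamma|_g=W(f)|_g$ for all $g$.
\end{proposition}

\begin{proof}
Let $\nu^-:\Xt\to R^-$ be the repelling component of $\nu$. The $(p,q)$ entry of $B$ has weight $\h y_p/y_q$, which is repelling only if $p<q$. So $\nu^-$ vanishes on $\Lambda$. By Proposition~\ref{prop:slice}, $\nu^-$ is a submersion on an invariant open neighborhood $M$ of $X$. Then $M'=M\cap\{\nu^-=0\}$ is smooth, has normal bundle $R^-$, and contains both $X$ and $\Lambda\cap M$. Restricting to $\Tt$ and applying Lemma~\ref{lem:division}, we get
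\[
\omega|_{M'}=e(R^-)\,\omega',
\]
with $\omega'$ supported on $\Lambda\cap M$. Put $\gamma=\varepsilon_c\,\omega'|_X$.

If $x\in\Lambda\cap X$, then $B(x)$ has no repelling entries, so it has a limit under a cocharacter in the chamber. Since $B$ is proper on $X$, the point $x$ has a limit too. Thus $\gamma$ is supported on $\Att$.

It remains to compute $\omega|_g$. The points $g$ and $\bar g$ are $\Tt$-fixed and lie in the same fiber of $T^*\!\Fl$. So $\omega|_g$ is the value of $\omega|_{\bar g}=(\Sym U)|_{\bar g}$ at $t_{0p}=y_p$. Approach this value along $t_{0p}=\tau^py_p$, with $\tau\to1$. Each factor of a denominator that vanishes in the limit has a simple zero in $\tau$. By Lemma~\ref{lem:terms}(a), every term with such a factor tends to zero. The limit is therefore given by the term-by-term rule, and $\gamma|_g=W(f)|_g$.
\end{proof}

\subsection{Comparison with the stable envelope}

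\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:terms}(b), $\gamma$ and $\Stab(f)$ agree at $f$. By Lemma~\ref{lem:bundle}, the elliptic class $\gamma$ is a section of $\cL\otimes\mathcal M$, with $\mathcal M$ pulled back from a point. Its value at $f$ shows that $\mathcal M=\cL|_f^{-1}\otimes\Theta(N_f^-)$, as in (E). So in each theory we may form the class $\gamma-\Stab(f)$, which is supported on $\Att$.

Suppose that the theorem fails, and let $g$ be the last point of the list $g_1,g_2,\dots$ at which it does. Then $g\ne f$, so some $\chi_\ell$ is nontrivial. By Lemma~\ref{lem:leading}, the nonzero function
\[
\kappa=\frac{W(f)|_g-\Stab(f)|_g}{e(N_g^-)}
\]
has no poles in $a$ for generic $\h$ and $z$. We show that $\kappa=0$.

Call a ratio $e(\h^iw)/e(\h^{i'}w^{\pm1})$ with $w=a_j/a_{j'}$ \emph{balanced}. Since $\TN=\alpha+\alpha^\vee$ at $\h=1$, at any fixed point $g$ the $a$-dependent factors of
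\begin{equation}\label{eq:balanced}
e(\alpha|_g)\,e(\TD^-)/e(N_g^-)
\end{equation}
can be grouped into balanced ratios.

\smallskip
\noindent\emph{Elliptic cohomology.} The function $\kappa$ is a section of $\cL|_g\otimes\cL|_f^{-1}\otimes\Theta(N_f^--N_g^-)$. The substitution $a_j\mapsto\qq a_j$ multiplies a balanced ratio by a power of $\h$. By \eqref{eq:L}, and by \eqref{eq:balanced} at $f$ and at $g$, it therefore multiplies $\kappa$ by a power of $\h$ times $\prod_\ell\zeta_\ell^{-\deg_{a_j}\chi_\ell}$. For some $j$ this constant depends on $z$. For generic $z$ it is then not a power of $\qq^{1/2}$, and the Laurent expansion of $\kappa$ in $a_j^{1/2}$ shows that $\kappa=0$.

\smallskip
In the other two theories we let $a$ go to infinity along a generic ray. This means $a_j=\tau\eta_j$ in cohomology and $a_j=\tau^{\eta_j}$ in K-theory, with $\eta\in\mathbb R^n$ generic and $\tau\to+\infty$. Balanced ratios stay bounded. By \eqref{eq:ratio} and \eqref{eq:balanced}, each contributing term of $W(f)|_g/e(N_g^-)$ is a bounded function times
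\begin{equation}\label{eq:growth}
\prod_{x_{\ell p}\text{ depends on }a}\frac{\psi_{\ell p}}{e(x_{\ell p})}.
\end{equation}
Moreover, in each term we have the identity of $\At$-characters
\begin{equation}\label{eq:chi}
\chi_\ell=\prod_{p\in I_\ell}x_{1p}\cdots x_{\ell p}.
\end{equation}

\smallskip
\noindent\emph{Cohomology.} By \eqref{eq:chi}, the product \eqref{eq:growth} is nonempty, so it tends to zero. By (H), so does $\Stab(f)|_g/e(N_g^-)$. Thus the polynomial $\kappa$ tends to zero along every generic ray, and $\kappa=0$.

\smallskip
\noindent\emph{K-theory.} For real $\rho$ we have $x^{\lfloor\rho\rfloor+1/2}/e(x)=O(|x|^\rho)$, both as $x\to0$ and as $x\to\infty$. Hence \eqref{eq:growth} is $O(\prod_{\ell,p}|x_{\ell p}|^{s_\ell+\dots+s_{k_p-1}})$, which is $O(\chi^s)$ by \eqref{eq:chi}. By (K), the same bound holds for $\Stab(f)|_g/e(N_g^-)$. Thus $\kappa$, a Laurent polynomial in the $a_j^{1/2}$, is a constant multiple of $\chi^s$. If $1,s_1,\dots,s_{m-1}$ are linearly independent over $\mathbb Q$, then $\chi^s$ has an irrational exponent, and $\kappa=0$.

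This proves the theorem for such slopes. Any other generic slope $s$ is a limit of such slopes $s'$ with all $s'_\ell>s_\ell$. For $s'$ close to $s$ the function $W(f)$ is the same as for $s$, so the stable envelopes for these $s'$ all have the restrictions $W(f)|_g$. Condition (K) is closed in the slope, so they satisfy it for $s$ as well. By uniqueness they equal the stable envelope for $s$.
\end{proof}

\end{document}
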